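\documentclass[a4paper,notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Ranks of Witt Classes on Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the rank of an orthogonal bundle needed to represent a Witt class on a smooth quasi-projective variety of dimension $d$. Over an algebraically closed field of characteristic not two, rank $2^d$ suffices whenever $d\geq 8$. Over a $p$-adic field, rank $2^{d+2}$ suffices for every $d$. These are the bounds valid over the function field, and both are attained on projective varieties.

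We then pass from Witt classes to the bundles themselves. In particular, over a complex projective variety of dimension $d\geq 8$, every orthogonal bundle of rank greater than $2^d+2d$ contains an isotropic line subbundle, so its quadric bundle has a section that is defined everywhere.
\end{abstract}

\tableofcontents

\section*{Introduction}
Over a field, each Witt class has a smallest representative, its anisotropic kernel. If the field is the function field $K$ of a $d$-dimensional variety $X$ over an algebraically closed field, this kernel has dimension at most $2^d$ by the theorem of Tsen and Lang \cite{Lan}. The Witt group $\W(X)$ of the variety itself, which Knebusch defined in terms of orthogonal bundles \cite{Kne77}, comes with no such decomposition. An isotropic vector over $K$ usually fails to span a subbundle along some closed subset, and then it cannot be used to lower the rank. This leaves the question whether the Tsen--Lang bound holds for the Witt classes of $X$.

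For smooth curves and surfaces it does, because unramified forms over $K$ extend to orthogonal bundles \cite{CS} and $\W(X)$ injects into $\W(K)$. Injectivity persists up to dimension three \cite{BW}, but not in general \cite{Tot}. Projective spaces are covered by Arason's computation of their Witt groups \cite{Ara}. On affine schemes, hyperbolic planes can be split off and cancelled once the Witt index is large compared with the dimension, by work of Roy and Bass \cite{Roy,Bas}; Wendt has studied the obstructions for generically split forms using motivic homotopy theory \cite{Wen}. These methods do not apply to projective varieties, and they do not reach forms of generic Witt index one, which are the critical ones for our question. For projective bases, Kuznetsov has investigated the equivalence relation generated by reduction along isotropic subbundles \cite{Kuz}. We know of no earlier bound on ranks, in any dimension $d\geq 3$, that holds for all smooth projective varieties.

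This paper has two aims. The first is to prove the function field bound for Witt classes.

\begin{theorem*}
Let $X$ be a smooth quasi-projective variety of dimension $d$ over an infinite field $k$ of characteristic not two, and let $w\in \W(X)$.
\begin{itemize}
\item If $k$ is algebraically closed, $w$ is represented by a bundle of rank at most $\max(2^d,\,3d^2-d+1)$. This number is $2^d$ for $d\geq 8$.
\item If $k$ is a $p$-adic field, $w$ is represented by a bundle of rank at most $2^{d+2}$.
\item In general, $w$ is represented by a bundle whose rank exceeds the dimension of the anisotropic kernel of $w$ over $k(X)$ by at most $3d^2-d$.
\end{itemize}
For every $d$, there are smooth projective varieties on which rank $2^d$ is needed over $\mathbb C$, and rank $2^{d+2}$ over a $p$-adic field with $p$ odd.
\end{theorem*}

The upper bounds are Corollaries~\ref{cor:smooth} and~\ref{cor:u}, and the examples are given in Proposition~\ref{prop:sharp}. All three bounds come from a single estimate, Theorem~\ref{thm:rank}, which allows twists by line bundles and Cohen--Macaulay singularities.

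The second aim is to find isotropic subbundles inside a given bundle. The following is contained in Corollaries~\ref{cor:kernel} and~\ref{cor:section}.

\begin{theorem*}
Let $E$ be an orthogonal bundle over a smooth quasi-projective variety $X$ of dimension $d\geq 9$ over an algebraically closed field of characteristic not two.
\begin{itemize}
\item If the rank of $E$ is greater than $2^d+2d$, then $E$ has an isotropic line subbundle. This also holds for $d=8$.
\item If the anisotropic kernel of $E$ over $k(X)$ has dimension at least $2^{d-1}+6d-4$, then it extends to an orthogonal bundle over $X$ that is Witt equivalent to $E$.
\end{itemize}
\end{theorem*}

We do not determine the best bound for Witt classes over algebraically closed fields when $3\leq d\leq 7$, nor the exact threshold between $2^d$ and $2^d+2d$ for line subbundles.

The proof is an induction on the dimension. Given an isotropic vector over the function field, we leave the vector alone and alter the bundle along a divisor until the vector vanishes nowhere. The alterations are neighbours in the sense of Kneser \cite{Kns}, and two of them are enough. Each needs an isotropic subbundle over a thickening of the divisor, where the dimension is smaller and induction is available. To obtain such a subbundle from a statement about Witt classes, we add a hyperbolic bundle with many automorphisms and argue by general position, in the manner of Kleiman \cite{Kle}.

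Section~\ref{sec:background} collects the tools. Section~\ref{sec:sub} contains the general position argument, and Section~\ref{sec:ranks} the induction. In Section~\ref{sec:comparison} we compare the result with the situation over the function field.

\subsubsection*{Notation and conventions}
The ground field $k$ is infinite and of characteristic not two, and $\bar k$ is an algebraic closure. Schemes are quasi-projective over $k$ and carry an ample line bundle $\OO(1)$. They may be reducible or non-reduced; a variety is an integral scheme. For a point $x$, we write $\dim x$ for the dimension of its closure and $\FF(x)$ for the fibre of a coherent sheaf $\FF$. Vector bundles have constant rank, and a subbundle is a subsheaf that is locally a direct summand.

\section{Background on orthogonal bundles}\label{sec:background}

\subsection{Witt equivalence}
Fix a line bundle $L$ over a scheme $X$, and put $P^*:=\mathcal{H}om(P,L)$ for any vector bundle $P$. An orthogonal bundle is a vector bundle $E$ with a non-degenerate symmetric bilinear form $b\colon E\otimes E\to L$. We write $-E$ for $(E,-b)$. A subbundle is isotropic if $b$ vanishes identically on it. An isotropic subbundle of half the rank of $E$ is a Lagrangian, and $E$ is metabolic if it has one. Two orthogonal bundles $E$ and $E'$ are Witt equivalent if
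\[
E\perp M\cong E'\perp M'
\]
for metabolic bundles $M$ and $M'$. Over a variety, the equivalence classes form the Witt group $\W(X,L)$, which is $\W(X)$ when $L$ is trivial \cite{Kne77}. If $E\perp -E'$ is metabolic, then $E$ and $E'$ are Witt equivalent, because $E'\perp -E'$ is metabolic too.

\begin{example}[Reduction]\label{eg:reduction}
If $A\subset E$ is an isotropic subbundle, then $A^\perp/A$ is an orthogonal bundle. It is Witt equivalent to $E$, since the diagonal copy of $A^\perp$ is a Lagrangian of $E\perp-(A^\perp/A)$.
\end{example}

We attach two invariants to the Witt class of $E$:
\begin{align*}
\rho(E)&:=\text{the least rank of an orthogonal bundle Witt equivalent to $E$},\\
\an_x(E)&:=\text{the dimension of the anisotropic kernel of $E(x)$, for $x\in X$}.
\end{align*}
Clearly $\an_x(E)\leq\rho(E)$, and both numbers have the parity of the rank of $E$. By adding hyperbolic planes $\OO\oplus L$, we can represent the class in every rank $\geq\rho(E)$ of this parity.

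\subsection{Neighbours}
Kneser's construction of neighbouring lattices \cite{Kns} can be carried out along any effective Cartier divisor $D\subset X$. Let $T$ be an isotropic subbundle of $E|_{2D}$, and let $\widetilde T\subset E$ be its preimage. Define
\[
E_T:=\{v\in E\mid b(v,\widetilde T)\subset L(-D)\}
\qquad\text{and}\qquad
E^T:=E_T+\widetilde T(D)\;\subset\; E(D).
\]
Note that $E(-D)\subset E_T$, and that both sheaves agree with $E$ away from $D$.

\begin{lemma}\label{lem:neighbour}
The form $b$ makes $E^T$ an orthogonal bundle with values in $L$. It has the same rank as $E$ and is Witt equivalent to $E$.
\end{lemma}

\begin{proof}
We work over the local ring of a point of $D$, trivialize $L$, and let $f$ be an equation of $D$. Lift a basis of $T$ to $t_1,\dots,t_r\in E$, so that $b(t_i,t_l)\in(f^2)$, and choose $t_1^*,\dots,t_r^*\in E$ with $b(t_i,t_l^*)=\delta_{il}$. The Gram matrix of these $2r$ vectors is invertible. Writing $F$ for their orthogonal complement, we find
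\begin{equation}\label{eq:local}
E=\langle t_i,\,t_i^*\rangle\perp F,\qquad
E_T=\langle t_i,\,ft_i^*\rangle\perp F,\qquad
E^T=\langle f^{-1}t_i,\,ft_i^*\rangle\perp F.
\end{equation}
The Gram matrix of the vectors $f^{-1}t_i$, $ft_i^*$ has entries in the local ring. Its off-diagonal blocks are identity matrices and its second diagonal block is divisible by $f^2$, so it is invertible. Finally, \eqref{eq:local} shows that the diagonal copy of $E_T$ is a subbundle of $E\perp -E^T$, and hence a Lagrangian.
\end{proof}

\begin{example}[Hyperbolic planes]
If $E=\OO\oplus L$ is a hyperbolic plane and $T$ is the restriction of the first summand, then $E^T=\OO(D)\oplus L(-D)$.
\end{example}

\subsection{General sections}
Let $\Gamma$ be a finite-dimensional $k$-vector space. A property holds for general $\gamma\in\Gamma$ if it holds outside a proper closed subset of the affine space $\Gamma\otimes\bar k$. As $k$ is infinite, finitely many such properties can be satisfied at once.

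\begin{lemma}\label{lem:count}
Let $Y$ be a scheme, and let $\Sigma\subset Y\times\Gamma$ be constructible. If the slice $\Sigma_y$ has codimension greater than $\dim Y$ for every $y\in Y(\bar k)$, then a general $\gamma$ lies in none of the slices.
\end{lemma}

\begin{proof}
The dimension of $\Sigma$ is less than that of $\Gamma$.
\end{proof}

The next lemma is the familiar argument of Serre and Atiyah \cite{Ser,Ati}.

\begin{lemma}\label{lem:serre}
Let $\FF$ be a coherent sheaf on a scheme $Y$, and let $\Gamma$ be a finite-dimensional space of sections generating some twist $\FF(a)$. Let $\sigma\colon\OO(-a)^r\to\FF$ be given by a general element of $\Gamma^r$.
\begin{enumerate}
\item[(a)] If $\FF\to V$ is a map to a vector bundle that has rank at least $r+\dim Y$ on every fibre, then its composition with $\sigma$ is the inclusion of a subbundle.
\item[(b)] If $\pi\colon Y'\to Y$ is a morphism with $\dim Y'<r$, and $\pi^*\FF\to\ell$ is a surjection onto a line bundle, then its composition with $\pi^*\sigma$ is surjective.
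\end{enumerate}
\end{lemma}

\begin{proof}
At each geometric point $y$, the space $\Gamma^r\otimes\bar k$ maps onto $\FF(y)^r$. Linearly dependent $r$-tuples in a vector space of dimension $s\geq r$ have codimension $s-r+1$, and $r$-tuples killed by a non-zero linear form have codimension $r$. Now apply Lemma~\ref{lem:count} to $Y$ and to $Y'$.
\end{proof}

\subsection{Reductions of ideals}
Elements of an ideal that generate it on its blow-up form a reduction in the sense of Northcott and Rees \cite{NR}. We need an exponent that does not depend on the choice of these elements.

\begin{lemma}\label{lem:reduction}
Let $\pi\colon Y\to X$ be the blow-up of an ideal sheaf $I$, and let $r\geq1$. There is an integer $c\geq 1$ with the following property. For any $x\in X$, and any $\beta_1,\dots,\beta_r\in I_x$ that generate $I\OO_Y$ at all points above $x$, we have $I_x^c\subset(\beta_1,\dots,\beta_r)$.
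\end{lemma}

\begin{proof}
Write $\OO_Y(1)$ for $I\OO_Y$. By Serre's theorems \cite[III, 2.2.1 and 2.3.1]{EGA}, there is an $s_0\geq 0$ such that $\pi_*\OO_Y(s)=I^s$ and $R^i\pi_*\OO_Y(s)=0$ for all $s\geq s_0$ and $i>0$. Put $c:=s_0+r$, and replace $X$ by $\Spec\OO_{X,x}$. As $\pi$ is proper, the $\beta_i$ now generate $\OO_Y(1)$ everywhere. So the Koszul complex
\[
0\to\OO_Y(c-r)\to\dots\to\OO_Y(c-1)^r\to\OO_Y(c)\to0
\]
is exact. Its terms have no higher cohomology, so it stays exact on global sections. This gives $I_x^c=\sum_i\beta_iI_x^{c-1}$.
\end{proof}

\section{Subbundles}\label{sec:sub}
An isotropic subbundle of rank $j$ in a bundle $E$ of rank $n$ shows that $\rho(E)\leq n-2j$. In this section we prove the converse when $j$ exceeds the dimension of the base.

\begin{theorem}\label{thm:sub}
Let $E$ be an orthogonal bundle of rank $n$ over a scheme $Y$ of dimension at most $\delta$, and suppose that $\rho(E)\leq n-2j$.
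\begin{enumerate}
\item[(a)] If $j\geq\delta+1$, then $E$ has an isotropic subbundle $S$ of rank $j$.
\item[(b)] Suppose that $j\geq\delta+2$. Given a morphism $\pi\colon Y'\to Y$ with $\dim Y'\leq\delta$ and a line subbundle $\ell\subset\pi^*E$, we can choose $S$ so that the map $\pi^*S\to\ell^*$ induced by $b$ is surjective.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) says that no fibre of $S$ is orthogonal to the corresponding fibre of $\ell$. We will apply it with $Y'$ a divisor on a blow-up.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By assumption, $E\perp M\cong E_1\perp M_1$ with $E_1$ of rank $n-2j$ and with $M$ and $M_1$ metabolic. Let $\Lambda$ be a Lagrangian of $M$, of rank $\lambda$. A Lagrangian of $M_1$ gives an isotropic subbundle $N_0\subset E\perp M$ of rank $\lambda+j$. We denote the form on $M$ by $b$ as well.

\paragraph{A hyperbolic summand.}
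Choose a surjection $\theta\colon P\to M$ with $P=\OO(-a)^m$ and $m\geq\lambda+j$. Take $a$ so large that $\mathcal{H}om(P,E)$ and the bundle of $L$-valued alternating forms on $P$ are generated by global sections. Equip $V:=E\oplus P\oplus P^*$ with the form
\[
B\bigl((v,p,\xi),(v',p',\xi')\bigr):=b(v,v')+\xi(p')+\xi'(p).
\]
Let $N$ be the kernel of the surjection
\[
N_0\oplus P\to M/\Lambda,\qquad ((v,u),p)\mapsto u-\theta p .
\]
It is a vector bundle of rank $m+j$. We map it to $V$ by
\[
((v,u),p)\mapsto(v,p,\xi),\qquad\text{where }\xi:=b\bigl(u-\tfrac12\theta p,\;\theta(\cdot)\bigr).
\]
This map is injective on fibres, as $\theta$ is surjective and $M$ is non-degenerate. For two local sections of $N$,
\[
\xi(p')+\xi'(p)=b(u,u')-b(u-\theta p,\,u'-\theta p')=b(u,u')=-b(v,v').
\]
Thus $N$ is an isotropic subbundle of $V$. The projection $N\to P$ has rank at least $m-\lambda\geq j$ on every fibre, because its image contains $\theta^{-1}(\Lambda)$.

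\paragraph{Moving the summand.}
A pair $\gamma=(\varphi,\alpha)$, consisting of a map $\varphi\colon P\to E$ and an alternating form $\alpha$ on $P$, defines an isometry of $V$:
\[
g_\gamma(v,p,\xi):=\bigl(v+\varphi p,\;\;p,\;\;\xi-b(v,\varphi(\cdot))-\tfrac12b(\varphi p,\varphi(\cdot))+\alpha(p,\cdot)\bigr).
\]
Suppose that
\begin{equation}\label{eq:transversal}
g_\gamma(P)\cap N^\perp=0\quad\text{in every geometric fibre.}
\end{equation}
Then the pairing $N\to g_\gamma(P)^*$ is surjective. Its kernel $N_\gamma$ is a subbundle of rank $j$ of $g_\gamma(P)^\perp=g_\gamma(E\oplus P)$. It meets $g_\gamma(P)$ trivially in each fibre, since $N\subset N^\perp$. Hence the projection of $g_\gamma^{-1}(N_\gamma)$ to $E$ is an isotropic subbundle $S$ of rank $j$.

Moreover, $N_\gamma^\perp=N^\perp+g_\gamma(P)$ in each fibre. So a vector $v$ in a fibre of $E$ is orthogonal to $S$ if and only if
\begin{equation}\label{eq:orthogonal}
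g_\gamma(v,p,0)\in N^\perp\quad\text{for some $p$ in the fibre of $P$.}
\end{equation}

\paragraph{Counting conditions.}
Fix a geometric point of $Y$. In this paragraph, all bundles stand for their fibres at that point. Let $H:=\Hom(P,E)\oplus\Alt(P)$ be the space of all pairs $\gamma$, and fix $v\in E$.

For $p\neq0$, prescribing the value of $g_\gamma(v,p,0)$ imposes $n$ conditions on $\varphi$. It then prescribes the linear form $\alpha(p,\cdot)$, which imposes $m-1$ conditions on $\alpha$ or has no solution. The value also determines $p$. Since $\dim N^\perp=n+m-j$, the set
\[
\{(\gamma,p)\mid p\neq0,\;g_\gamma(v,p,0)\in N^\perp\}
\]
has dimension at most
\[
(n+m-j)+\dim H-(n+m-1)=\dim H-j+1.
\]
Its image in $H$ therefore has codimension at least $j-1$. For $v=0$ the set is stable under rescaling $p$, and the image has codimension at least $j$. So \eqref{eq:transversal} fails in codimension at least $j$.

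Now let $v\neq0$ and $p=0$. The condition $g_\gamma(v,0,0)\in N^\perp$ prescribes the linear form $b(v,\varphi(\cdot))$ on the image of $N\to P$. Every linear form on $P$ arises from some $\varphi$, so this condition has codimension at least $j$. Altogether, for $v\neq 0$, condition \eqref{eq:orthogonal} has codimension at least $j-1$.

\paragraph{Conclusion.}
Choose a finite-dimensional space $\Gamma$ of global pairs $(\varphi,\alpha)$ that generates every fibre $H$. If $j\geq\delta+1$, Lemma~\ref{lem:count} shows that a general $\gamma\in\Gamma$ satisfies \eqref{eq:transversal}. This proves (a). If $j\geq\delta+2$, the same lemma applied to $Y'$ shows that, for general $\gamma$, condition \eqref{eq:orthogonal} holds for no non-zero vector in a fibre of $\ell$. This proves (b).
\end{proof}

\section{Ranks}\label{sec:ranks}
We now come to the main estimate. Put
\[
\nu(i):=3i^2-i,\qquad\text{so that}\qquad\nu(i)-\nu(i-1)=6i-4 .
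\]

\begin{theorem}\label{thm:rank}
Let $X$ be a non-empty Cohen--Macaulay scheme of dimension at most $d$, and let $E$ be an orthogonal bundle over $X$, with values in any line bundle. Then
\[
\rho(E)\;\leq\;\max_{x\in X}\;\bigl(\an_x(E)+\nu(d)-\nu(\dim x)\bigr).
\]
\end{theorem}

\begin{remark}
There is no error term at the points of dimension $d$. This is what will make the bounds of Section~\ref{sec:comparison} sharp. The error terms cannot be dropped altogether, since there are smooth varieties with non-zero Witt classes that vanish over the function field \cite{Tot}.
\end{remark}

\begin{remark}
Even for a smooth variety, the induction passes through non-reduced divisors. We use the Cohen--Macaulay condition only through two of its properties: it excludes embedded points, and it is inherited by effective Cartier divisors.
\end{remark}

\subsection{Lowering the rank by two}

\begin{lemma}\label{lem:vector}
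Let $X$ be Cohen--Macaulay, and suppose that $E(\eta)$ is isotropic at every generic point $\eta$. Then there are an effective Cartier divisor $D_0$, a line bundle $A$ and a map $e\colon A\to E$ such that $b(e,e)=0$ and $e$ vanishes nowhere outside $D_0$.
\end{lemma}

\begin{proof}
The form is non-degenerate, so a non-zero isotropic vector of $E(\eta)$ lifts to an isotropic vector over the Artinian ring $\OO_{X,\eta}$. These lifts spread out to a nowhere vanishing isotropic section over a dense open subset. After shrinking, this subset is the non-vanishing locus of a section $h$ of some $\OO(a)$ \cite[II, 4.5.4]{EGA}. As $X$ has no embedded points, $h$ defines an effective Cartier divisor $D_0$. Multiplying our section by a power of $h$ extends it to a twist of $E$ over $X$. The extension is isotropic because $h$ is not a zero divisor.
\end{proof}

\begin{proposition}\label{prop:step}
Let $X$ be Cohen--Macaulay of dimension at most $d$, where $d\geq1$. Let $E$ be an orthogonal bundle of rank $n$ that is isotropic at every generic point. Suppose that
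\[
\rho(E|_D)\leq n-2(3d-1)
\]
for every non-empty effective Cartier divisor $D$. Then $\rho(E)\leq n-2$.
\end{proposition}

\begin{proof}
Take $D_0$ and $e\colon A\to E$ from Lemma~\ref{lem:vector}. If $D_0$ is empty, the claim follows from Example~\ref{eg:reduction}, so we assume that it is not.

\paragraph{The divisor.}
Let $I$ be the ideal sheaf generated by the coordinates of $e$, and let $\pi\colon Y\to X$ be its blow-up. Locally on $Y$ we have $\pi^*e=\varepsilon\tilde e$, where $\varepsilon$ generates $I\OO_Y$ and $\tilde e$ vanishes nowhere. The sections $\tilde e$ span a line subbundle $\ell\subset\pi^*E$.

Let $c$ be the exponent of Lemma~\ref{lem:reduction} for $r=d$. The zero locus of $I$ lies in $D_0$, so some positive multiple $D$ of $D_0$ satisfies
\[
\OO(-D)\subset I^c .
\]
Both $D$ and $Y':=\pi^{-1}(D)$ have dimension at most $d-1$. For $Y'$, this holds because its complement is dense in $Y$ and isomorphic to $X-D$.

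Put $j:=3d-1$, and note that $j\geq(d-1)+2$. By Theorem~\ref{thm:sub}, applied to the scheme $4D$, there is an isotropic subbundle $S\subset E|_{4D}$ of rank $j$ such that $\pi^*S\to\ell^*$ is surjective over $Y'$. By both parts of Lemma~\ref{lem:serre}, $S$ has a subbundle $T$ of rank $d$ for which $\pi^*T\to\ell^*$ is still surjective over $Y'$.

For local computations at a point $x\in D$, we trivialize $A$ and $L$ and choose an equation $f$ of $D$. We also choose $t_1,\dots,t_j\in E_x$ lifting a basis of $S$, with the first $d$ of them lifting a basis of $T$. Then
\[
b(t_i,t_l)\in(f^4)\qquad\text{and}\qquad\beta_i:=b(t_i,e)\in I_x .
\]
At each point of $Y$ above $x$ we have $\beta_i=\varepsilon\,b(t_i,\tilde e)$, and $b(t_i,\tilde e)$ is a unit for some $i\leq d$. So $\beta_1,\dots,\beta_d$ generate $I\OO_Y$ at these points. By the choice of $c$ and $D$, we can write
\begin{equation}\label{eq:f}
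f=\mu_1\beta_1+\dots+\mu_d\beta_d\qquad\text{with }\mu_i\in\OO_{X,x}.
\end{equation}

\paragraph{The first neighbour.}
Let $E'$ be the neighbour of $E$ defined by $T|_{2D}$. As $E(-D)\subset E'$, the map $e$ induces a map $e'\colon A(-D)\to E'$, given locally by $e'=fe$. Put
\[
t_i':=\begin{cases}f^{-1}t_i&\text{for }i\leq d,\\ t_i&\text{for }i>d.\end{cases}
\]
These vectors lie in $E'_x$, and we claim that they are linearly independent in $E'(x)$. Use the decomposition \eqref{eq:local} associated with $t_1,\dots,t_d$. For $i>d$, the coefficients of $t_1^*,\dots,t_d^*$ in $t_i$ lie in $(f^4)$. Hence the components of $t_{d+1},\dots,t_j$ in $F$ are independent in $F(x)$, and $t_i$ has the same image in $E'(x)$ as its component in $F$. The claim follows.

The vectors $t_i'$ span a globally defined subbundle $S'\subset E'|_{2D}$ of rank $j$. Indeed, let $\widehat T$ and $\widehat S$ be the preimages of $T$ and $S$ under $E\to E|_{4D}$. Since $f^3E\subset f^2E'$, the span of the $t_i'$ is the image of $\widehat T(D)+\widehat S$ in $E'|_{2D}$. The subbundle $S'$ is isotropic, because $b(t_i',t_l')\in(f^2)$. Its pairing with $e'$ is given by
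\begin{equation}\label{eq:pairing}
b(t_i',e')=\begin{cases}\beta_i&\text{for }i\leq d,\\ f\beta_i&\text{for }i>d.\end{cases}
\end{equation}

\paragraph{The second neighbour.}
Let $\FF\subset S'$ be the coherent subsheaf of those $s$ for which $b(s,e')$ vanishes on $D$. The rule $s\mapsto b(s,e')/f$ defines a map
\[
\chi\colon\FF\to A^*|_D .
\]
By \eqref{eq:f} and \eqref{eq:pairing}, the local section $s_0:=\sum_{i\leq d}\mu_it_i'$ satisfies $b(s_0,e')=f$. It therefore lies in $\FF$, and $\chi$ is surjective. For $i>d$, the section $t_i'-\beta_is_0$ is orthogonal to $e'$, so it lies in $\FF$ too. These $j-d$ sections are independent in $S'(x)$. Thus $\FF\to S'$ has rank at least
\[
j-d=d+(d-1)
\]
on every fibre. Both parts of Lemma~\ref{lem:serre} now apply with $r=d$. They yield a subbundle $T'\subset S'$ of rank $d$ that is contained in $\FF$ and on which $\chi$ is surjective.

Let $E''$ be the neighbour of $E'$ defined by the isotropic subbundle $T'\subset E'|_{2D}$. The pairing of $e'$ with $T'$ vanishes on $D$, so $e'$ takes values in $E'_{T'}\subset E''$. At a point of $D$, choose $t\in E'$ lifting a section of $T'$ on which $\chi$ is a unit. Then $f^{-1}t$ lies in $E''$, and $b(f^{-1}t,e')$ is a unit. So $e'$, as a map to $E''$, vanishes nowhere on $D$. Away from $D$ it agrees with $e$ up to a unit.

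We have found an isotropic line subbundle $A(-D)\subset E''$. By Lemma~\ref{lem:neighbour}, the bundle $E''$ has rank $n$ and is Witt equivalent to $E$. Example~\ref{eg:reduction} completes the proof.
\end{proof}

\begin{remark}
The ideal generated by the pairings of $e$ with $S$ may need as many as $j$ generators at a point. In that case, no local section of $S$ that is non-zero at the point is orthogonal to $e$. The purpose of the first neighbour is to bring the number of generators down to $d$, as \eqref{eq:f} and \eqref{eq:pairing} show.
\end{remark}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We use induction on $d$. Let $\mu$ be the maximum in the statement. It depends only on the Witt class, so we may assume that $E$ has rank $n=\rho(E)$. Suppose that $n>\mu$. As $\nu$ is increasing on the non-negative integers, we have $n>\an_\eta(E)$ at every generic point $\eta$. So $E$ is isotropic at these points.

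If $d=0$, the divisor in Lemma~\ref{lem:vector} is empty. Then $E$ has an isotropic line subbundle, contradicting the minimality of $n$.

If $d\geq1$, every non-empty effective Cartier divisor $D$ is Cohen--Macaulay of dimension at most $d-1$. The induction hypothesis gives
\[
\rho(E|_D)\;\leq\;\mu-\bigl(\nu(d)-\nu(d-1)\bigr)\;\leq\; n-(6d-3).
\]
Since $\rho(E|_D)\equiv n\bmod 2$, it follows that $\rho(E|_D)\leq n-2(3d-1)$. Proposition~\ref{prop:step} now contradicts the minimality of $n$.
\end{proof}

\section{Comparison with the function field}\label{sec:comparison}
In this section, $X$ is a Cohen--Macaulay variety of dimension $d\geq1$ with generic point $\eta$ and function field $K$. As before, $E$ is an orthogonal bundle of rank $n$ over $X$, with values in any line bundle.

\subsection{Upper bounds}

\begin{corollary}\label{cor:smooth}
If $X$ is smooth, then $\an_\eta(E)\leq\rho(E)\leq\an_\eta(E)+3d^2-d$.
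\end{corollary}

\begin{proof}
Over a discrete valuation ring, an isotropic subspace of the generic fibre saturates to an isotropic direct summand. So the Witt index cannot drop under specialization. A regular system of parameters at a point $x$ connects $\eta$ to $x$ by a chain of such specializations, whence $\an_x(E)\leq\an_\eta(E)$. Now apply Theorem~\ref{thm:rank}.
\end{proof}

For the remaining bounds we quote two results on a finitely generated field extension of transcendence degree $i$. Over an algebraically closed field, every quadratic form in more than $2^i$ variables over such an extension is isotropic \cite{Lan}. Over a $p$-adic field, the same holds for forms in more than $2^{i+2}$ variables \cite{Lee}.

\begin{corollary}\label{cor:u}
If $k$ is algebraically closed, then $\rho(E)\leq\max(2^d,\,3d^2-d+1)$, and in particular $\rho(E)\leq2^d$ for $d\geq8$. If $k$ is a $p$-adic field, then $\rho(E)\leq2^{d+2}$.
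\end{corollary}

\begin{proof}
In the first case, Theorem~\ref{thm:rank} bounds $\rho(E)$ by $\nu(d)+\max_{0\leq i\leq d}(2^i-\nu(i))$. The successive differences of the sequence $2^i-\nu(i)$ are $2^i-(6i+2)$. They are negative for $i\leq4$ and non-negative for $i\geq5$, so the maximum is attained at $i=0$ or at $i=d$. For $d\geq8$ we have $2^d\geq3d^2-d+1$.

In the second case, the differences $2^{i+2}-(6i+2)$ are never negative, and the maximum is attained at $i=d$.
\end{proof}

When the anisotropic kernel is large, the generic point alone determines $\rho(E)$. Put
\[
\kappa(d):=\max(2^{d-1}+6d-4,\;3d^2-d+1).
\]
For $d\geq9$, the first entry is the larger one.

\begin{corollary}\label{cor:kernel}
Let $k$ be algebraically closed.
\begin{enumerate}
\item[(a)] If $\an_\eta(E)\geq\kappa(d)$, then the anisotropic kernel of $E(\eta)$ extends to an orthogonal bundle over $X$ that is Witt equivalent to $E$.
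\item[(b)] If, in addition, the Witt index $j$ of $E(\eta)$ exceeds $d$, then $E$ has an isotropic subbundle of rank $j$.
\item[(c)] A non-degenerate form over $K$ of dimension at least $\kappa(d)$ extends to an orthogonal bundle over $X$ if and only if its Witt class extends to $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the computation in the previous proof, the points $x\neq\eta$ contribute at most $\kappa(d)$ to the maximum in Theorem~\ref{thm:rank}. So
\[
\rho(E)\leq\max(\an_\eta(E),\kappa(d)).
\]
This gives (a), and (b) follows from Theorem~\ref{thm:sub}. For (c), the inequality shows that any extension of the Witt class has a representative whose rank is the dimension of the given form. By Witt cancellation over $K$, its generic fibre is isometric to that form.
\end{proof}

\begin{corollary}\label{cor:section}
Suppose that $k$ is algebraically closed and $n>\max(2^d,\,3d^2-d+1)+2d$, or that $k$ is $p$-adic and $n>2^{d+2}+2d$. Then $E$ has an isotropic line subbundle. In other words, the quadric bundle defined by $E$ has a section over all of $X$.
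\end{corollary}

\begin{proof}
Corollary~\ref{cor:u} and parity give $\rho(E)\leq n-2(d+1)$. By Theorem~\ref{thm:sub}, there is an isotropic subbundle of rank $d+1$. It contains a line subbundle by Lemma~\ref{lem:serre}.
\end{proof}

\subsection{Sharpness}
The examples below are products of elliptic curves with bad reduction. The idea of detecting unramified symbols on such products by degeneration is due to Gabber \cite{Gab}.

\begin{proposition}\label{prop:sharp}
Let $d\geq1$. Over any algebraically closed field that is not algebraic over a finite field, there is an abelian variety of dimension $d$ carrying an orthogonal bundle $E$ with $\rho(E)=\an_\eta(E)=2^d$. Over any $p$-adic field with $p$ odd, there is one with $\rho(E)=\an_\eta(E)=2^{d+2}$.
\end{proposition}

\begin{proof}
In both cases, $k$ has a non-trivial valuation whose residue field $k_0$ has characteristic not two. Let $t\neq0$ lie in its maximal ideal; in the $p$-adic case, take $t$ to be a uniformizer. Let $C$ be the elliptic curve
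\[
y^2=x(x+1)(x-t).
\]
The function $x$ has divisor $2Q-2\infty$, where $Q=(0,0)$. So $(u,v)\mapsto xuv$ is a non-degenerate form on the line bundle $\OO(Q-\infty)$. On $X:=C^d$, the tensor product of the pullbacks of $\OO\perp\OO(Q-\infty)$ is an orthogonal bundle $\Pi$ of rank $2^d$, with generic fibre
\[
\langle1,x_1\rangle\otimes\dots\otimes\langle1,x_d\rangle .
\]

Consider the Gauss valuation on $k(x_1,\dots,x_d)$. The units $x_i(x_i+1)(x_i-t)$ have residues $x_i^2(x_i+1)$, which are independent modulo squares. The valuation therefore extends to $K$ with the same value group and with residue field $k_0(s_1,\dots,s_d)$, where $x_i$ reduces to $s_i^2-1$.

If a form $\psi$ over a field $F$ of characteristic not two is anisotropic, then $\psi\otimes\langle1,s^2-1\rangle$ is anisotropic over $F(s)$. Indeed, both of its residue forms at $s=1$ are anisotropic. By induction, the tensor product of the reduction of $\Pi(\eta)$ with any anisotropic form over $k_0$ is anisotropic. In particular, $\Pi(\eta)$ itself is anisotropic, which settles the first case.

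In the $p$-adic case, let $u\in k$ be a unit whose residue is not a square, and put $E:=\langle1,-u\rangle\otimes\langle1,-t\rangle\otimes\Pi$. The element $t$ is a uniformizer of $K$, and both residue forms of $E(\eta)$ are anisotropic by the preceding paragraph. Hence $E(\eta)$ is anisotropic of dimension $2^{d+2}$.
\end{proof}

\end{document}
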